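# Projective planes maximize weighted diversity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magnan, Palmer and Wood conjectured that, for $7/3\le C<13/4$, the intersecting families $\mathcal F\subseteq\binom{[n]}r$ maximizing $|\mathcal F|-C\Delta(\mathcal F)$ come from the projective plane of order 3. We prove this conjecture, with the exact maximum and all extremal families, for $n$ linear in $r$. For every plane of order $q\ge32$, we prove the corresponding result on an interval of values of $C$ of length greater than $1/3$.

## 1. Introduction

For an intersecting family $\mathcal F\subseteq\binom{[n]}r$ with maximum degree $\Delta(\mathcal F)$, put $d_C(\mathcal F)=|\mathcal F|-C\Delta(\mathcal F)$. Let $M_C(n,r)$ be the maximum of $d_C$ over such families.

### Previous results

The following are the best results I know of.

- For $C=1$, Lemons and Palmer proved that $M_1(n,r)=\binom{n-3}{r-2}$ for $n\ge6r^3$. Kupavskii [7] obtained a linear threshold, and Frankl and Wang [4] reduced it to $n>36r$.
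- Magnan, Palmer and Wood [9] determined $M_C$ for $C<7/3$ and $n$ superexponentially large in $r$. They suggested that a polynomial threshold should suffice.
- For $1<C<3/2$, Frankl and Wang [5] obtained the threshold $n\ge42r/(3-2C)$.
- Füredi's theorem [6], stated below, identifies a plane of order $q$ as the asymptotic optimum in the short range $q\le C<q+\frac1{q+1}$.

For $7/3\le C<13/4$, the authors of [9] conjectured that the plane of order 3 is optimal and that $M_C$ is approximately $(13-4C)\binom{n-13}{r-4}$. Füredi's theorem does not decide this. When $C<q$, structures other than planes achieve the same order of magnitude.

### New results

Write $k=q+1$ and $N=q^2+q+1$. For a projective plane $\Pi$ of order $q$ on a point set $X\subseteq[n]$, define

$$\mathcal A(\Pi)=\{F\in\tbinom{[n]}r:F\cap X\text{ is a line}\},$$
$$\mathcal A^+(\Pi)=\{F\in\tbinom{[n]}r:F\cap X\text{ contains a line and }|F\cap X|\le k+1\}.$$

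**Theorem 1.** *Suppose that a plane of order $q$ exists, that $C<q+\frac1{q+1}$, and that one of the following holds:*

- *(a) $q=3$ and $C\ge7/3$;*
- *(b) $q\ge32$ and $C\ge q-1/3$;*
- *(c) $q=2$ and $C>3/2$;*
- *(d) $C\ge q$.*

*Then there is $K=K(C)$ such that, for all $r\ge k$ and $n\ge Kr$,*

$$M_C(n,r)=(N-kC)\binom{n-N}{r-k}+q^2\max\{N-(k+1)C,\,0\}\binom{n-N}{r-k-1}.$$

*The extremal families are the families $\mathcal A^+(\Pi)$ if $C<N/(k+1)$, and the families $\mathcal A(\Pi)$ if $C>N/(k+1)$. If $C=N/(k+1)$, they are the families between $\mathcal A(\Pi)$ and $\mathcal A^+(\Pi)$ in which all points of $\Pi$ have equal degree.*

Part (a) proves the conjecture of [9]. Parts (a) and (b) are new even for fixed $r$ and $n\to\infty$. In (c) and (d), the contribution is the linear threshold. Linear order is best possible, because $\Delta(\mathcal F)\ge r|\mathcal F|/n$ forces $d_C\le0$ when $n\le Cr$.

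The main work is a finite inequality. A *$k$-weighting* is a function $w$ from $k$-sets to $[0,1]$ whose support is finite and intersecting. The members of the support are its *edges*. We write $m$ for the total weight and $\Delta$ for the maximum weighted degree. The weighting is *planar* if its edges are the lines of a projective plane.

**Theorem 2.** *Let $w$ be a non-planar $(q+1)$-weighting.*

- *(a) If $q=3$, then $m-\frac73\Delta<\frac{11}3$.*
- *(b) If $q\ge32$, then $m-(q-\frac13)\Delta<1+\frac{q+1}3$.*

A plane with unit weights attains the right-hand side in each case. In particular, every intersecting 4-uniform hypergraph $H$ satisfies $3|H|\le7\Delta(H)+11$, with equality only for the plane of order 3.

### Results used

**Füredi's theorem [6].** For $q\ge2$, an intersecting $(q+1)$-uniform hypergraph that is not a projective plane has fractional matching number at most $q$. Thus a non-planar $(q+1)$-weighting has $m\le q\Delta$.

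**Bruen's theorem [1].** In a plane of order $q$, a set that meets every line and contains no line has at least $q+\sqrt q+1$ points. Thus a set of at most $k+1$ points meeting every line contains a line.

**Dinur–Friedgut theorem [2].** For each $t\ge2$ there are $j,c$ with the following property. If $j<r<n/2$ and $\mathcal F\subseteq\binom{[n]}r$ is intersecting, then there are a set $J$ with $|J|\le j$ and an intersecting family $\mathcal G\subseteq2^J$ such that $F\cap J\in\mathcal G$ for all but $c\binom{n-t}{r-t}$ members $F$ of $\mathcal F$.

After enlarging $j$, the condition $r>j$ can be dropped. Indeed, by [9, §2] there is an intersecting family of at most $r^{r+1}$ sets, each of size at most $r$, such that every member of $\mathcal F$ contains one of them. This handles bounded $r$.

**Kruskal–Katona theorem, in Lovász's form [8].** If $\xi\ge s$ is real and $b\le s$, then a family of $\binom\xi s$ sets of size $s$ has at least $\binom\xi b$ distinct subsets of size $b$.

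## 2. Preliminaries

For a weighting and a vertex set $S$, let $d(S)$ be the weight of the edges containing $S$, and let $u(S)$ be the weight of the edges disjoint from $S$. We abbreviate $\{a,b\}$ to $ab$ and $S\cup\{a\}$ to $S+a$.

A vertex is *full* if it has degree $\Delta$. An *extension* of a $(k-1)$-set $T$ is a vertex $a$ such that $T+a$ is an edge. An edge disjoint from $T$ contains every extension of $T$.

Call $w$ *$C$-optimal* if it maximizes $m-C\Delta$ among weightings supported on its edges. By Bruen's theorem, a support containing a plane equals that plane. Hence, by compactness, it suffices to prove our inequalities for $C$-optimal non-planar weightings. A nonzero $C$-optimal weighting has the following property.

$$\text{Any union of fewer than } C \text{ edges misses some full vertex.}\tag{O}$$

Otherwise, decreasing the weights of those edges by the same small amount would increase $m-C\Delta$.

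**Lemma 3.** *A non-planar 3-weighting has $m-\frac32\Delta\le\frac52$.*

*Proof.* Assume that it is nonzero and $3/2$-optimal. Put $Z=2\Delta-m\ge0$. We must show that $\Delta-2Z\le5$.

Let $Q$ be a pair of maximum degree $D$, with $j$ extensions. Let $v$ be a full vertex outside an edge $Q+a$. If $j=1$, then $\Delta\le3D\le3$.

If $j\ge2$, we claim that $\Delta\le2D+1$. At most one edge through $v$ misses $Q$, unless $j=2$ and $v$ is the other extension. In that case $\Delta\le3D-w(Q+v)\le2D+1$.

For $j=2$ this gives $\Delta\le5$. For $j\ge3$ we have $D-Z\le u(Q)\le1$, so $\Delta-2Z\le3$. ∎

## 3. Order three: proof of Theorem 2(a)

Suppose that $w$ is a $7/3$-optimal counterexample. We will rule out every possibility for the link of a heaviest pair.

Put $z=(3\Delta-m)/2$ and $\kappa=(3m-7\Delta)/2$. By Füredi's theorem and our assumption,

$$\Delta=3z+\kappa,\qquad m=7z+3\kappa,\qquad z\ge0,\qquad\kappa\ge\tfrac{11}2.$$

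Let $D$ and $h$ be the maximum degrees of a pair and of a triple. For a pair $Q$, inclusion–exclusion gives

$$u(Q)\ge z+\kappa+d(Q).\tag1$$

For distinct pairs $Q,Q'$ in a triple $T$, it gives

$$u(T)\ge d(Q)+d(Q')-2z\ge2d(T)-2z.\tag2$$

Equality throughout (2) requires every vertex of $T$ to be full. Since an edge missing $T$ contains all extensions of $T$,

$$u(T)\le D,\ h,\ 1,\ 0\quad\text{if } T \text{ has at least } 2,\ 3,\ 4,\ 5\text{ extensions, respectively.}\tag3$$

By (O), $\Delta\le4D$. Likewise $\Delta\le3D$ if some triple inside an edge meets every edge. Also,

$$\Delta\le3D+1\quad\text{if some triple } T \text{ has at least three extensions.}\tag4$$

To see this, we may assume that some edge misses $T$. Take a full vertex outside that edge and outside an edge containing $T$. At most one edge through this vertex misses $T$.

Apply (2) and (3) to a heaviest triple. If it has exactly three extensions, then $h\le\min(3,2z)$. If it has four, then $h\le z+\frac12$. If it has more, then $h\le z$. Consequently $h\le z+2$ always, and

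$$\begin{aligned}
h>2&\ \Longrightarrow\ z>1\text{ and }h\le z+\tfrac32,\\
h>3&\ \Longrightarrow\ h\le z+\tfrac12,\\
h>4&\ \Longrightarrow\ h\le z\text{ and }\Delta\le3D.
\end{aligned}\tag5$$

The *link* of a pair $Q$ is the graph of pairs that complete $Q$ to an edge. A single edge counts as a star. Choose a pair $xy$ of degree $D$, if possible one whose link is not a star, and call its link $L$. Then $L$ has at least $D$ edges. Degrees in $L$ are ordinary graph degrees, and $\Gamma(a)$ is the neighbourhood of $a$ in $L$.

### Step 1. $L$ is not a star

Suppose that $L$ is a star with centre $a$ and $j$ edges. Then $T=xya$ has degree $D$.

If $j=1$, then $\Delta\le4<\kappa$. If $j=2$, then (2) and (3) give $z\ge D/2$. Hence $\frac32D+\kappa\le4D$, contradicting $D\le2$.

If $j\ge3$, then (4) gives $D\ge z+\frac32$, and (2) gives $u(T)\ge3$. By (3), this forces $j=3$ and equality throughout. Thus $D=3$, $\Delta=10$, the vertices of $T$ are full, and the set $T'$ of extensions has degree 3.

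The same argument applies to a pair in $T'$, so every $v\in T'$ is full. Therefore

$$10=d(v)\le\sum_{t\in T}d(vt)-2w(T+v)+u(T)=\sum_{t\in T}d(vt)+1,$$

and $d(vx)=3$. Since $d(T)=D$, every edge containing two vertices of $T$ contains $T$. So $ya$ is an isolated edge in the link of $vx$. That link is not a star, contrary to the choice of $xy$. This proves Step 1.

**Notation for the remaining steps.** Let $\mathcal M$ be the set of edges missing $xy$. Let $u$ be its weight, and let $\mu(S)$ be the weight of its edges containing $S$. Put $g(a)=u-\mu(a)$ and $\ell(a)=d(xya)$.

Every edge of $\mathcal M$ is a vertex cover of $L$, and every vertex is missed by some edge of $L$. Together with (1), this gives

$$\mu(a)\le2D,\qquad z+\kappa+D\le u\le4D.\tag6$$

If $a$ has degree at least two in $L$, then (2) and (3), applied to $xya$, give

$$D+\ell(a)-2z\le g(a)\le D,\quad\text{and hence}\quad\ell(a)\le2z,\quad u\le3D.\tag7$$

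Note that $u\le3D$ implies $2D\ge z+\kappa$, and in particular $D\ge11/4$.

### Step 2. No four disjoint pairs each meet every edge of $\mathcal M$

Suppose that four such pairs exist, with union $W$. Each edge of $\mathcal M$ picks one vertex from each pair, and complementary choices cannot both occur. So $u\le8$ and $z+D\le5/2$.

An edge containing none of the four pairs has at least three vertices in $W$. Otherwise two vertices from different pairs would cover $\mathcal M$. That would give $u\le3D$ and $D\ge11/4$.

Summing degrees over $W$ now gives $8\Delta\ge3m+u-4D$. With (6), this yields $2z+3D\ge2\kappa\ge11$, a contradiction.

In particular, $L$ has no matching of size four.

### Step 3. $L$ has maximum degree at most two

Suppose that $a$ has degree at least three. Put $g=g(a)$ and $L'=L-a$. Then $g\le h$, and $g\le1$ if $a$ has degree at least four.

*Suppose that $L'$ is not a matching.* Let $b$ have maximum degree in $L'$, and put $g'=\mu(a)-\mu(ab)$. The edges counted by $g'$ contain $a$ and all neighbours of $b$ in $L'$. So $g'\le h$, and $g'\le1$ if $b$ has at least three such neighbours.

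We have $g+g'\ge u-D\ge z+\kappa$. Since $h\le z+2$, both $g$ and $g'$ exceed 3. By (5), both are then at least 5. Using (5) again, $g,g'\le z$ and $\Delta\le3D$. Hence $z\ge\kappa$ and $D\ge z+\kappa/3>7$.

On the other hand, $a$ has degree three, $L'$ has maximum degree two, and $b$ has two neighbours $b_1,b_2$ in $L'$. Since $g'>2$, the triple $ab_1b_2$ covers $L$. So $L$ has at most $3+2+2=7$ edges, a contradiction.

*Suppose that $L'$ is a matching with $s$ edges.* Here $1\le s\le3$ and $\ell(a)\ge D-s$. By (6) and (7),

$$D\ge z+\kappa-g,\qquad g\ge2D-s-2z,\qquad\text{so}\qquad3g\ge11-s.$$

Thus $g>2$, so $\Gamma(a)$ is a triple covering $L$. Some edge $bb'$ of $L'$ therefore has $ab\in L$. This gives $\mu(ab)<D$ and $\mu(a)<2D$. Consequently $D>z+\kappa-g$ and $3g>11-s$.

If $s\le2$, then $g>3$, and (5) gives $D>5$. But $L$ has at most five edges.

If $s=3$, then $\mu(a)\le8$, so $8+g\ge u>2z+2\kappa-g$. Thus $g>z+\frac32$, contradicting (5).

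### Step 4. $L$ is a matching

Suppose not. Then $u\le3D$ and $2D\ge z+\kappa$. Write $P_j$ for the path on $j$ vertices.

**Case A: $L$ has nonadjacent vertices $a,b$ of degree two.**

Let $t,t',t_0$ be the weights of the edges of $\mathcal M$ meeting $ab$ in $\{a\}$, $\{b\}$ and $\varnothing$, respectively. These edges contain, respectively,

$$T=\Gamma(b)+a,\qquad T'=\Gamma(a)+b,\qquad T_0=\Gamma(a)\cup\Gamma(b).$$

Assume that $t\ge t'$. Since $t'+t_0=g(a)$,

$$z+\kappa\le t+t'+t_0\le t+D.\tag8$$

We claim that

$$\text{if }\Gamma(a)\ne\Gamma(b)\text{ and }\max(t,t_0)>2,\text{ then }h\le z+1.\tag9$$

Use $T$ if $t>2$, and otherwise use $T_0$. In either case we have a triple with at least three extensions, containing two pairs of total degree at least $t+t'+t_0$. By (2), (3) and (5), $\kappa-z\le h\le z+\frac32$. Hence $z\ge2$ and $h\le\max(3,z+\frac12)\le z+1$, as claimed.

Suppose first that $L$ contains two vertex-disjoint copies of $P_3$, and take their centres as $a,b$. Then $t_0\le1$, so $t>2$. Now (8) and (9) give $t\ge t'\ge7/2$. Each of the disjoint triples $T,T'$ therefore has two extensions outside $T\cup T'$. This produces two disjoint edges, a contradiction.

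So $L$ consists of $C_4$, $C_5$ or $P_5$, together with at most one isolated edge.

- If $L$ contains $C_4$, every edge of $\mathcal M$ contains one of its two diagonals. Thus $u\le2D$ and $D\ge\kappa$. But $L$ has at most five edges.
- If $L$ is $C_5$ or $P_5$ together with an isolated edge, then $t,t',t_0\le2$. By (8), $z\le\frac12$ and $D\ge z+\frac72$. But (7) gives $D\le1+5z$, so $z\ge\frac58$, a contradiction.
- If $L=P_5$, then (7) gives $z\ge D/4>\frac12$. So (9) applies, and (8) gives $z+\kappa\le z+1+4$, a contradiction.
- If $L=C_5$, each edge of $\mathcal M$ contains one of the five covering triples, and each such triple contains two diagonals. Hence any two diagonals have total degree at least $2u-3D$. Since $u>5$, some covering triple has two extensions. Now (2) and (3) give $D\ge2u-3D-2z\ge2\kappa-D$, contradicting $D\le5$.

**Case B: the vertices of degree two are pairwise adjacent.**

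Then $L$ consists of $P_3$, $P_4$ or $K_3$, together with isolated edges. Fix $a$ of degree two. The graph $L-a$ is a matching with $s\in\{1,2,3\}$ edges, and $D\le s+2\le5$.

We first show that $\mathcal M$ cannot both lie on seven vertices and have $u\le12$. No single vertex covers $\mathcal M$, since $u>2D$. So every edge would have at least two of the seven vertices, giving $7\Delta\ge2m+2u$. Since $z+\kappa\le u-D\le\frac23u$, we would get

$$2u\le7z+\kappa\le\tfrac{14}3u-6\kappa,$$

and hence $u\ge99/8>12$.

If $s=1$, then $z\ge(D-1)/2$ by (7). Thus $2D\ge z+\kappa$ gives $D\ge10/3$, a contradiction.

If $s=3$, Step 2 forces $L=K_3+2K_2$. Then $\mathcal M$ lies on seven vertices and has at most twelve edges, a contradiction.

Let $s=2$, so that $D\le4$ and $u\le12$. Write $L-a=\{bb',cc'\}$, where $cc'$ is isolated in $L$. Put $\mu=\mu(a)$ and $\omega=w(xyab)+w(xyab')$. Then

$$\mu\ge z+\kappa+D-g(a)>4,\qquad\mu+\omega\le d(ab)+d(ab')\le2D.$$

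We may assume that $\mu(ac)\ge\mu/2>2$. So one of $abc$ and $ab'c$ has two extensions. Applying (2) and (3) to it gives

$$D\ge\tfrac\mu2+(\mu+\omega-D)-2z\ge2(\mu-D)+\tfrac32\omega-2z\ge11-2g(a)+\tfrac32\omega.$$

If $L\ne P_3+2K_2$, then $\omega\ge D-3$, and this inequality gives $D\ge13/3$. So $L=P_3+2K_2$ and $g(a)\ge7/2$.

All four sets $\Gamma(a)+\beta+\gamma$, with $\beta\in bb'$ and $\gamma\in cc'$, are therefore edges. An edge of $\mathcal M$ through $a$ must meet all four, so it lies in the seven vertices of $L$. Thus all of $\mathcal M$ lies on those seven vertices, a contradiction.

### Step 5. $L$ is not a matching of size two

Suppose that $L=\{aa',bb'\}$, and put $W=\{a,a',b,b'\}$. Here $D\le2$. For $Q\in\{ab,ab',a'b,a'b'\}$, define the graph

$$G_Q=\{B\setminus Q:B\in\mathcal M,\ B\cap W=Q\}.$$

The corresponding edges $B$ have total weight at least $u-3D\ge z+\frac32$.

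The link of $Q$ is a matching. Indeed, if it were a star, (2) and (3) would give $D\ge3$. If it were neither a star nor a matching, the covering argument in (6) and (7) would give $u(Q)\le3D\le6$, contradicting (1).

Thus $G_{ab}$ and $G_{a'b'}$ are cross-intersecting matchings, each with at least two edges. We may write

$$G_{ab}=\{12,34\},\qquad G_{a'b'}=\{13,24\}.$$

Similarly, $G_{ab'}$ and $G_{a'b}$ are perfect matchings of a common four-set. Each of the eight corresponding edges has weight at least $z+\frac12$.

Since $m\ge33/2>8D$, some edge $B$ contains neither $14$, nor $23$, nor any of the six pairs in $W$. This edge is not in $\mathcal M$ and does not contain $xy$. So we may assume that $B=T+x$.

The triple $T$ meets $ab12$, $ab34$, $a'b'13$ and $a'b'24$. As it contains neither $14$ nor $23$, it has a vertex in $W$. By symmetry we may take $T=a12$. This triple has the extensions $b$ and $x$.

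The pair $12$ must cover $G_{a'b}$, so $1$ and $2$ are also vertices of $G_{ab'}$. Each of $a1$ and $a2$ therefore lies in two of the eight edges, and also in $B$. By (2),

$$u(T)>2(2z+1)-2z\ge2\ge D,$$

contradicting (3).

### Step 6. $L$ is not a matching of size three

Suppose that $L=\{Q_1,Q_2,Q_3\}$, with union $W$. Here $D\le3$ and $u>2D$.

Call an edge *low* if it has at most one vertex in $W$. A low edge contains exactly one of $x,y$. Let $n_i$ be the weight of the edges with exactly $i$ vertices in $W$, and put $R=n_1+2n_0$.

Summing degrees over $W$, and then summing the degrees of the twelve pairs between $xy$ and $W$, gives

$$6\Delta\ge2m+u+n_4-R,\qquad12D\ge2(m-u)+2D-R.$$

The first inequality, and four times the first plus the second, imply by (6) that

$$R\ge\kappa+D-3z,\qquad5R\ge8(\kappa-D)+4n_4\ge20+4n_4.\tag{10}$$

An edge of $\mathcal M$ not contained in $W$ consists of a *transversal* of $Q_1,Q_2,Q_3$ and a vertex outside $W$, its *tip*. The eight transversals form four complementary pairs. If both members of such a pair occur with tips, then each has just one tip, and the tips agree. So the edges with tips on any complementary pair have total weight at most $\max(2,h)$.

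Let $S$ be the set of vertices of $W$ lying in low edges. For $a\in S$, every edge of $\mathcal M$ missing $a$ has a tip. Let $\Omega_a$ be the set of these tips. Every low edge whose intersection with $W$ lies in $\{a\}$ contains $\Omega_a$. Together with $u>2D\ge\mu(a)$, this gives $1\le|\Omega_a|\le2$.

**Claim.** $n_0+n_1\le D$.

*Case 1: $S$ meets at least two of the $Q_i$.* Take $a,b\in S$ in different $Q_i$, and suppose that $|\Omega_a\cap\Omega_b|\le1$.

The edges of $\mathcal M$ not containing $ab$ have weight at least $z+\kappa>5$. At most two of them miss both $a$ and $b$. The others lie on two complementary pairs of transversals, with at most two edges on each pair. So there are exactly six such edges, $z\le\frac12$, and $\Omega_a\cap\Omega_b=\{o\}$ for some $o$.

The two edges missing both $a$ and $b$ have tip $o$. So does at least one edge on each of the two complementary pairs, since the two tips there either agree or exhaust $\Omega_a$ or $\Omega_b$. Hence $\mu(o)\ge z+\kappa-2>D$.

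No vertex of $W$ can therefore lie in all edges with tip $o$. So every low edge contains $o$, and $n_0+n_1\le\Delta-\mu(o)\le2z+2$. Since $n_1>0$, (10) gives

$$\kappa+D-3z<4z+4.$$

With $3D\ge z+\kappa$, this implies $z>\frac12$, a contradiction.

Thus all the sets $\Omega_a$ are the same pair, and every low edge contains this pair.

*Case 2: $S$ is nonempty and lies in one $Q_i$, say $Q_1$.* Suppose that $|\Omega_a|=1$ for some $a\in S$. Then $g(a)\le D$, so $u\le3D$. It follows that $D\ge11/4$, $z\le\frac12$ and $u>8$.

By (5), $h\le2$. Hence $n_4>0$, which forces $n_0=0$. The low edges through each vertex of $S$ share a pair, so $R\le2D\le6$. This contradicts the first inequality of (10).

So every $\Omega_a$ is a pair, which proves the claim if $|S|=1$.

If $S=Q_1$, then $n_1\le4$ and $R\le2D$. If $n_4>0$, then $n_0=0$ and $R\le4$, contradicting (10). If $n_4=0$, each transversal has at most two tips, so $u\le8$ and $z+D\le\frac52$. Then (10) gives $R\ge4D-2>2D$, again a contradiction.

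*Case 3: $S$ is empty.* Then $n_0>0$ by (10), so $n_4=0$. Since $u>2D$, there are at least two tips, and every low edge contains them. This proves the claim.

Since $R\ge4>D$, the claim gives $n_0>0$, and so $n_4=0$. Every edge missing $W$ contains the set $\Omega$ of all tips, so $|\Omega|\le3$. We have $|\Omega|\ne1$ because $u>2D$, and $|\Omega|\ne2$ by Step 2.

Thus $|\Omega|=3$, so $n_0\le2$ and $R\le D+2$. Now (10) gives $z\ge7/6$ and $D\ge34/13$. Hence $u>9$.

Each complementary pair carries weight at most 3, so two of them carry weight greater than 2. We obtain two non-complementary transversals $T_1,T_2$, each with all three tips and with degree greater than 2. They cannot share a pair, as $D\le3$. So they share exactly one vertex $a$.

The only possible edges missing $T_1$ or $T_2$ are $\Omega+x$ and $\Omega+y$. Every other edge contains $a$ or one of the four pairs between $T_1\setminus\{a\}$ and $T_2\setminus\{a\}$. Therefore

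$$m\le2+\Delta+4D.$$

This gives $4z+2\kappa\le14$, so $z\le3/4$, a contradiction.

Steps 1–6 exclude every possible $L$. This proves Theorem 2(a). ∎

## 4. Large orders: proof of Theorem 2(b)

We show that a counterexample has two edges with a large intersection. A variance estimate then rules this out.

Suppose that $w$ is a counterexample. Since $m\le q\Delta$, we have $\Delta\ge k+3$. Put $E=k\Delta-m$. Our assumption says that

$$E\le q+\tfrac43(\Delta-k)<\tfrac43\Delta.\tag{11}$$

Let $\delta(x)=\Delta-d(x)$ and $\delta(A)=\sum_{x\in A}\delta(x)$. All vertex sums run over vertices of positive degree. Every edge $A$ satisfies the standard identity

$$\delta(A)+\sum_Bw(B)(|A\cap B|-1)=E,\tag{12}$$

in which all terms are nonnegative.

### Finding two close edges

Put $\phi(x)=d(x)/\Delta$ and $\theta=\Delta/k$. For $x\ne y$,

$$d(xy)^2\ge2\theta\,d(xy)\phi(x)\phi(y)-\theta^2\phi(x)^2\phi(y)^2.$$

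Sum this over ordered pairs, using

$$\phi(x)\phi(y)\ge1-\frac{\delta(x)+\delta(y)}\Delta,\qquad\sum_{x\ne y}\phi(x)^2\phi(y)^2\le\Big(\frac{km}\Delta\Big)^2\le\frac{k^2qm}\Delta.$$

The result is $\sum_{x\ne y}d(xy)^2\ge qm\Delta-4\sum_Aw(A)\delta(A)$. By averaging, some edge $A$ satisfies

$$4\delta(A)+\sum_Bw(B)\,i_B(i_B-1)\ge q\Delta,\qquad\text{where }i_B=|A\cap B|.\tag{13}$$

Let $t=\max(4,\max_{B\ne A}i_B)$. If $t<3q/4$, then by (11) and (12) the left side of (13) is at most

$$tE+(k-t)q\le kq+\tfrac43t(\Delta-k)<q\Delta.$$

So there is an edge $A'\ne A$ such that $T=A\cap A'$ has size $k-s$, with $1\le s\le1+q/4$.

### A lower bound on $u(T)$

Write $a_+=\max(a,0)$, and put $e=\sum_Bw(B)(|B\cap T|-1)_+$. Since $|B\cap T|\ge i_B-s$,

$$i_B(i_B-1)\le(s+1)(i_B-1)+q(|B\cap T|-1)_+.$$

Hence (12) and (13) give $q\Delta\le(s+3)E+qe$. Also $m-u(T)\le(k-s)\Delta-e$. Therefore

$$\frac{u(T)}\Delta\ge s-\frac13-\frac{4(s+3)}{3q}.\tag{14}$$

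### An upper bound on $u(T)$

Let $U=A\triangle A'$ and $\sigma=\sum_{x\in U}d(x)\le2s\Delta$. Define

$$f_B=|B\cap U|-\frac\sigma m,\qquad V=\sum_Bw(B)f_B^2,\qquad\psi(x)=\sum_{B\ni x}w(B)f_B.$$

Note that $\sum_Bw(B)f_B=0$. Using $2f_Bf_{B'}\le f_B^2+f_{B'}^2$, then (12), and then Cauchy–Schwarz, we obtain

$$\begin{aligned}
\sum_x\psi(x)^2&=\sum_{B,B'}w(B)w(B')f_Bf_{B'}(|B\cap B'|-1)\\
&\le\sum_Bw(B)f_B^2\,(E-\delta(B))\\
&\le EV-\sum_x\frac{\delta(x)}{d(x)}\psi(x)^2.
\end{aligned}$$

Thus $\sum_x\psi(x)^2/d(x)\le\frac43V$. Since $V=\sum_{x\in U}\psi(x)$, another application of Cauchy–Schwarz gives $V\le\frac43\sigma$.

Every edge missing $T$ has at least two vertices in $U$. So $V\ge\sigma+2u(T)-\sigma^2/m$. As $m>(q-\frac13)\Delta$, it follows that

$$\frac{u(T)}\Delta\le\frac s3+\frac{6s^2}{3q-1}.\tag{15}$$

### The contradiction

Together, (14) and (15) say that

$$\Phi(s):=2s-1-\frac{4(s+3)}q-\frac{18s^2}{3q-1}\le0.$$

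The function $\Phi$ is concave, and

$$\Phi(1)=1-\frac{16}q-\frac{18}{3q-1},\qquad\frac{\Phi(1+q/4)}q=\frac12-\frac{16}{q^2}-\frac{9(1+4/q)^2}{8(3-1/q)}.$$

Both expressions increase with $q$ and are positive at $q=32$. Hence $\Phi>0$ on $[1,1+q/4]$, a contradiction. ∎

## 5. Proof of Theorem 1

Reducing degree problems to a bounded kernel goes back to Frankl [3] and Füredi [6]. The use of a junta approximation followed by a cross-intersection estimate follows Kupavskii [7].

In each case of the theorem, every non-planar $k$-weighting satisfies

$$m-C\Delta<N-kC.\tag{16}$$

For $C\ge q$, this follows from Füredi's theorem. The remaining cases follow by linear interpolation between $C=q$ and Theorem 2 or Lemma 3.

Put $\varepsilon=r/n$ and $B_0=\binom{n-k}{r-k}$. All implicit constants depend only on $C$, and we take $\varepsilon$ sufficiently small. Note that

$$\binom{n-N}{r-k}=(1-O(\varepsilon))B_0,\qquad\binom{n-k-1}{r-k-1}\le\varepsilon B_0.$$

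Let $M^*$ denote the claimed maximum.

### The constructions

A plane has $N$ lines, and exactly $Nq^2$ of its $(k+1)$-sets contain a line. In each family listed in the theorem, the points of the plane have equal degree, which is at least $k\binom{n-N}{r-k}$. Every other vertex has degree $O(\varepsilon B_0)$. These families are intersecting, and counting gives $d_C=M^*$.

Now let $\mathcal F$ be any intersecting family with $d_C(\mathcal F)\ge M^*$.

### Finding a plane

Apply the Dinur–Friedgut theorem with $t=k+1$ to obtain $J$ and $\mathcal G$. Discard the members of $\mathcal G$ of size greater than $k$. All but $O(\varepsilon B_0)$ members of $\mathcal F$ still have their trace on $J$ in $\mathcal G$.

For $S\in\mathcal G$, put

$$w(S)=|\{F\in\mathcal F:F\cap J=S\}|/B_0.$$

Then $w(S)\le1$ whenever $|S|=k$, and

$$m(w)-C\Delta(w)\ge N-kC-O(\varepsilon).\tag{17}$$

Suppose that $\mathcal G$ contains no plane of order $q$. Consider the linear program that maximizes $m-C\Delta$ over nonnegative weights on $\mathcal G$, subject to weight at most 1 on each $k$-set.

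Any feasible solution gives a non-planar $k$-weighting with the same $m$ and $\Delta$. To obtain it, split the weight of each smaller set into pieces of size at most 1, and pad each piece with its own new vertices. By (16), the program is bounded. Its optimum is therefore attained, and is strictly less than $N-kC$.

There are only finitely many possibilities for $\mathcal G$ up to isomorphism. So this gap is bounded below by a positive constant, contradicting (17) for small $\varepsilon$.

Thus $\mathcal G$ contains a plane $\Pi$ of order $q$. By Bruen's theorem, $\mathcal G=\Pi$. Since $\Delta(w)\ge km(w)/N$, (17) gives $m(w)\ge N-O(\varepsilon)$. Every line therefore has weight at least $1/2$.

### Removing the error term

Let $X$ be the point set of $\Pi$, and put $n'=n-N$ and $b=r-k$. For $S\subseteq X$, write

$$\mathcal F_S=\{F\setminus X:F\in\mathcal F,\ F\cap X=S\}.$$

For a line $\ell$, put $\eta_\ell=\binom{n'}b-|\mathcal F_\ell|$. We have shown that $\eta_\ell\le\frac12\binom{n'}b$.

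Suppose that $|S|\le k+1$ and $S$ contains no line. By Bruen's theorem, $S$ misses some line $\ell$. We claim that

$$|\mathcal F_S|\le O(\varepsilon)\,\eta_\ell.\tag{18}$$

We may assume that $\mathcal F_S\ne\varnothing$. Put $a=r-|S|$, and write $|\mathcal F_S|=\binom\xi{n'-a}$ with $\xi\ge n'-a$ real. The families $\mathcal F_S$ and $\mathcal F_\ell$ are cross-intersecting. Applying Kruskal–Katona to the complements of the members of $\mathcal F_S$ gives $\eta_\ell\ge\binom\xi b$.

For small $\varepsilon$ we have $\binom{n'-k-1}b>\frac12\binom{n'}b$. Hence $b\ge1$ and $\xi<n'-k-1$. The ratio $\binom\xi{n'-a}/\binom\xi b$ increases with $\xi$, and $a-k-1\le b-1$. Therefore

$$\frac{|\mathcal F_S|}{\eta_\ell}\le\frac{\binom{n'-k-1}{a-k-1}}{\binom{n'-k-1}b}\le\frac b{n'-k-b}=O(\varepsilon),$$

which proves (18).

Finally, the maximum degree is at least the average degree on $X$, so

$$d_C(\mathcal F)\le\sum_{S\subseteq X}\Big(1-\frac{C|S|}N\Big)|\mathcal F_S|.\tag{19}$$

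In every case of the theorem, $C\ge q-1+1/q>N/(k+2)$. So the coefficients with $|S|\ge k+2$ are negative. By (18),

$$d_C(\mathcal F)\le M^*-\Big(1-\frac{Ck}N-O(\varepsilon)\Big)\sum_{\ell\in\Pi}\eta_\ell\le M^*.$$

Equality forces $\eta_\ell=0$ for every line, and $\mathcal F_S=\varnothing$ whenever $|S|\ge k+2$. With (18), this gives $\mathcal A(\Pi)\subseteq\mathcal F\subseteq\mathcal A^+(\Pi)$.

All members of $\mathcal A^+(\Pi)\setminus\mathcal A(\Pi)$ must be present if their coefficient in (19) is positive, and absent if it is negative. Equality in (19) also requires all points of $X$ to have equal degree. This is the stated classification. ∎

## 6. What remains open

For $q\ge4$, I do not know whether a plane of order $q$ is optimal on the whole interval $q-1+\frac1q\le C<q+\frac1{q+1}$. Section 5 reduces this question to proving (16) at the left endpoint. The proof also gives no explicit value of $K(C)$.
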